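\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{approxlemma}{Approximation Lemma}
\newtheorem*{destruction}{Destruction Theorem}
\newtheorem*{resurrection}{Resurrection Theorem}
\newtheorem*{corollary}{Corollary}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ltk}{{<}\kappa}
\newcommand{\led}{{\leq}\delta}
\newcommand{\pair}[1]{\langle #1\rangle}
\renewcommand{\refname}{Bibliography}

\title{Superdestructibility Follows from\\ Taking a Limit of Names}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hamkins proved that after small forcing, no $\ltk$-closed forcing can add a
subset to $\kappa$ and leave $\kappa$ weakly compact. I give a short proof of
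his theorem, including its clauses on supercompactness and resurrection,
without elementary embeddings. The small pieces of the new set have names in
the ground model, and the large cardinal supplies a limit of these names.
That limit is again in the ground model, so the set was not new after all.
\end{abstract}

Can a single Cohen real undo the Laver preparation? Answering a question of
Apter, Hamkins \cite{H98} showed that it always does, as does every other
small forcing. His proof examines the target model of a large cardinal
embedding in the final extension. In this note I replace that examination by
a direct compactness argument, a few lines long, which works equally well at
every $\lambda$.

The terminology is that of \cite{H98}. A poset is \emph{small} if its size is
less than $\kappa$, and small forcing is always understood to be
\emph{nontrivial}: it necessarily adds a set, or equivalently, every
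condition has two incompatible extensions. A supercompact cardinal $\kappa$
is \emph{indestructible} if it stays supercompact in all $\ltk$-directed
closed extensions, as Laver \cite{L78} showed can be arranged. A cardinal
$\kappa$ is \emph{superdestructible} if it is measurable in no $\ltk$-closed
extension having a new subset of $\kappa$. It is \emph{superdestructible at
$\lambda$} if it is $\lambda$-supercompact in no $\ltk$-closed extension
having a new subset of $\lambda$. It is \emph{resurrectible} if each
$\ltk$-directed closed extension has a further extension in which $\kappa$ is
supercompact, obtained by $\ltk$-distributive forcing (forcing that adds no
sequences of ordinals of length less than $\kappa$). It is \emph{strongly
resurrectible} if this further forcing can always be chosen $\ltk$-closed.

\begin{maintheorem}[Hamkins]
Let $\kappa$ be a cardinal and $V[g]$ a small forcing extension. The
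following hold in $V[g]$.
\begin{enumerate}
\item $\kappa$ is superdestructible. In fact, it is not weakly compact in any
$\ltk$-closed extension having a new subset of $\kappa$.
\item $\kappa$ is superdestructible at every $\lambda\geq\kappa$, and in
particular at $\kappa^+,\kappa^{++},\ldots$
\item If $\kappa$ is indestructible in $V$, then it is resurrectible and is
not strongly resurrectible.
\end{enumerate}
\end{maintheorem}

In \cite{H98} the second clause is proved for a bounded range of $\lambda$.
The bound was removed by Hamkins and Shelah \cite{HS98}, who also treated
strong compactness. Both improvements come out of the proof below with no
extra work. So does the stronger form of the first clause announced in
\cite{H98}, which asks only for closure up to the size of the small forcing,
provided that no bounded subset of $\kappa$ is added.

Let me explain what is borrowed and what is saved. Write $V[g][G]$ for the
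final extension and $A$ for the new set. The earlier proofs have two stages.
The first shows that a set whose small pieces lie in $V$ must itself lie in
$V$. This began as the Key Lemma of \cite{H98} and became the approximation
property \cite[Lemma~13]{H03}. It has a short proof by diagonalization, which
goes back to Mitchell \cite{M06} (see also \cite{HJ10}, and
\cite{U14,J24} for generalizations). I include that proof and claim no credit
for it.

The second stage is the one I change. In \cite{H98} one takes an embedding
$j:V[g][G]\to M[g][j(G)]$, finds a name for $A$ in $M$, and proves
$P(\lambda)^M\subseteq V$ in order to move the name into $V$. That inclusion
takes an induction on cardinals in \cite{H98}, a lemma on clubs in
$P_\kappa\lambda$ and another induction in \cite{HS98}, and a back-and-forth
covering argument in \cite{H03}. Weak compactness needs an elementary
submodel and its collapse as well. I keep Hamkins's goal of finding a name
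for $A$ in $V$, but write the name down directly, so that $j$, $M$ and all of
these arguments drop out. The nearest precedent I know is the second proof in
\cite{HS98}. It applies a measure to a tree of Boolean values, and then needs
a further forcing argument to see that the resulting sequence has its initial
segments in $V$. For a limit of names the corresponding fact is immediate, by
an observation that Apter and Hamkins used to restrict measures to the ground
model (see \cite[Theorem~10]{H03}).

Apart from basic forcing, I use only the following standard facts
\cite{J03}. Measurable cardinals are weakly compact, and weakly compact
cardinals are inaccessible and have the tree property. If $\kappa$ is
$\lambda$-supercompact, then it is \emph{$\lambda$-strongly compact}: there
is a fine $\kappa$-complete ultrafilter on $P_\kappa\lambda$. Finally, by the
L\'evy--Solovay theorem, a supercompact $\kappa$ remains supercompact after
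forcing of size less than $\kappa$.

\medskip
Now for the proof. Throughout, $g*G$ is $V$-generic for $\P*\dot\Q$, where
$\P$ is nontrivial and $\Q=\dot\Q_g$. Any closure that $\Q$ has in $V[g]$ may
be assumed to be forced by $1$. A \emph{term} is a $\P$-name $q$ with
$1\Vdash q\in\dot\Q$. Let $\T\in V$ be the poset of terms, taken up to forced
equality, with $r\leq q$ when $1\Vdash r\leq q$. The conditions of
$\P*\dot\Q$ are the pairs $\pair{p,q}\in\P\times\T$, with the usual iteration
order. If $\dot\Q$ is forced to be $\led$-closed, or $\ltk$-directed closed,
then $\T$ has the same property in $V$, because the maximum principle
provides a term for a lower bound.

\begin{approxlemma}
Assume that $|\P|=\delta$ and that $\Q$ is $\led$-closed in $V[g]$. Let
$S\in V[g][G]$ be a subset of some $Z\in V$. If $S\cap a\in V$ for every
$a\subseteq Z$ in $V$ with $|a|^V\leq\delta$, then $S\in V$.
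\end{approxlemma}

\begin{proof}
Suppose that $\pair{p,q_0}$ forces $\dot S\subseteq\check Z$ to be a
counterexample. Working in $V$, list the conditions below $p$ as
$\pair{p_i\mid i<\delta}$, allowing repetitions. I build a descending
sequence of terms $\pair{q_i\mid i\leq\delta}$, taking lower bounds at
limits. Since $\pair{p_i,q_i}$ forces $\dot S\notin V$, it has extensions
$\pair{p_i^0,r^0}$ and $\pair{p_i^1,r^1}$ that decide $z_i\in\dot S$ in
opposite ways, for some $z_i\in Z$. We may strengthen $p_i^0$ and $p_i^1$ to
be incompatible: if they have a common extension, split it. Let
$q_{i+1}\leq q_i$ be the term that denotes $r^0$ if $p_i^0$ is in the generic
filter, $r^1$ if $p_i^1$ is, and $q_i$ otherwise. Then $\pair{p_i^0,q_{i+1}}$
and $\pair{p_i^1,q_{i+1}}$ decide $z_i\in\dot S$ in opposite ways.

The set $a=\{z_i\mid i<\delta\}$ is in $V$, so some extension of
$\pair{p,q_\delta}$ decides the value of $\dot S\cap a$. This extension has
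the form $\pair{p_i,r}$ for some $i$, and $p_i\Vdash r\leq q_{i+1}$. But then
its two extensions $\pair{p_i^0,r}$ and $\pair{p_i^1,r}$ disagree about
$z_i\in\dot S$, a contradiction.
\end{proof}

Here is the new part of the argument.

\begin{destruction}
Assume that $|\P|=\delta<\kappa$ and that $\Q$ is $\led$-closed in $V[g]$.
\begin{enumerate}
\item If $G$ adds a subset of $\kappa$ to $V[g]$, but no bounded one, then
$\kappa$ is not weakly compact in $V[g][G]$.
\item If $G$ adds a subset of $\lambda$ to $V[g]$, but none of size less than
$\kappa$, then $\kappa$ is not $\lambda$-strongly compact in $V[g][G]$.
\end{enumerate}
\end{destruction}

\begin{proof}
Work in $V[g][G]$. Let $A\subseteq\lambda$ be a set not in $V[g]$, where
$\lambda=\kappa$ in the first case. Regard each
$\sigma\subseteq\lambda\times\P$ as a name for the set
\[
  \sigma[g]=\{\xi\mid\pair{\xi,p}\in\sigma\text{ for some }p\in g\}.
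\]
A subset of $\lambda$ is in $V[g]$ exactly when it is $\sigma[g]$ for some
$\sigma\in V$. In each case I use the large cardinal property to produce
$S\subseteq\lambda\times\P$ such that
\begin{equation}
  S[g]=A,\quad\text{and}\quad S\cap a\in V
  \text{ for all $a\subseteq\lambda\times\P$ in $V$ of size at most $\delta$.}
  \tag{$*$}
\end{equation}
The lemma then gives $S\in V$, and so $A\in V[g]$, a contradiction.

Suppose that $\kappa$ is weakly compact. Form the tree whose $\alpha$th
level, for $\alpha<\kappa$, consists of the sets
$\sigma\subseteq\alpha\times\P$ in $V$ with $\sigma[g]=A\cap\alpha$. The
predecessor of $\sigma$ on level $\beta<\alpha$ is
$\sigma\cap(\beta\times\P)$. The levels are nonempty because
$A\cap\alpha\in V[g]$, and they have size less than $\kappa$ because $\kappa$
is inaccessible. Let $S$ be the union of a cofinal branch. Then $S[g]=A$, and
$S\cap(\alpha\times\P)\in V$ for all $\alpha<\kappa$. Since $\kappa$ is
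regular, each $a$ as in $(*)$ is contained in some $\alpha\times\P$, so $(*)$
holds.

Suppose instead that $U$ is a fine $\kappa$-complete ultrafilter on
$P_\kappa\lambda$. For each $x\in P_\kappa\lambda$ we have $A\cap x\in V[g]$,
so choose $\sigma_x\in V$ with $\sigma_x[g]=A\cap x$. Let
\[
  S=\{z\in\lambda\times\P\mid z\in\sigma_x\text{ for $U$-almost all }x\}.
\]
If $a\subseteq\lambda\times\P$ has size at most $\delta$, then
$S\cap a=\sigma_x\cap a$ for almost all $x$, by completeness. In particular,
$S\cap a\in V$ when $a\in V$. Given $\xi<\lambda$, take $a=\{\xi\}\times\P$
and use fineness to choose such an $x$ with $\xi\in x$. Then $\xi\in S[g]$
iff $\xi\in\sigma_x[g]$ iff $\xi\in A$. So $(*)$ holds again.
\end{proof}

A $\ltk$-closed forcing is $\led$-closed and adds no set of ordinals of size
less than $\kappa$. Clauses 1 and 2 of the Main Theorem follow at once. Since
a proper forcing extension always contains a new subset of some $\lambda$, we
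also recover the main result of \cite{HS98}.

\begin{corollary}[Hamkins--Shelah]
If $V[g]$ is a small forcing extension, then $\kappa$ is not strongly compact
in any nontrivial $\ltk$-closed extension of $V[g]$.
\end{corollary}

Only clause 3 remains. Here I follow the term forcing argument of \cite{H98},
where the resurrectibility is also credited, independently, to Cummings. I
merely shorten it by writing out the usual quotient poset, which avoids the
passage through regular open algebras.

\begin{resurrection}
If $\kappa$ is indestructible in $V$ and $|\P|<\kappa$, then in $V[g]$ it is
resurrectible and is not strongly resurrectible.
\end{resurrection}

\begin{proof}
Let $\Q$ be $\ltk$-directed closed in $V[g]$. In $V[g][G]$, let
\[
  \R=\{q\in\T\mid q_g\in G\},
\]
ordered as in $\T$, and let $H\subseteq\R$ be $V[g][G]$-generic. Since $\R$
is upward closed, $H$ is a filter on $\T$.

If $q$ is a term and $b\leq q_g$ in $\Q$, then $b=r_g$ for some term
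$r\leq q$: take a name $\dot b$ for $b$, and let $r$ denote $\dot b$ if
$\dot b\leq q$ in $\dot\Q$, and $q$ otherwise. Hence, if $D\in V[g]$ is dense
in $\T$ and $q\in\R$, then $\{r_g\mid r\in D,\ r\leq q\}$ is dense below
$q_g$ and so meets $G$. Thus $D\cap\R$ is dense in $\R$, and it follows that
$H$ is $V[g]$-generic for $\T$. By the same observation, for each $b\in\Q$
the terms $r$ with $r_g\leq b$ or $r_g\perp b$ are dense in $\T$. So $b\in G$
iff $r_g\leq b$ for some $r\in H$, and therefore $G\in V[g][H]$. By the
product lemma,
\[
  V[g][G][H]=V[g][H]=V[H][g].
\]
As $\T$ is $\ltk$-directed closed in $V$, the cardinal $\kappa$ is
supercompact in $V[H]$, and hence in $V[H][g]$ by the L\'evy--Solovay
theorem.

To see that $\R$ is $\ltk$-distributive, let $s\in V[H][g]$ be a sequence of
ordinals of length less than $\kappa$, with $\P$-name $\dot s\in V[H]$. In
$V[H]$ there are fewer than $\kappa$ triples $\pair{\xi,\beta,p}$ with
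$\xi\in\operatorname{dom}(s)$ and $p\Vdash\dot s(\xi)=\beta$. The set of
these triples is in $V$ by the closure of $\T$, so $s\in V[g]$. Thus $\kappa$
is resurrectible in $V[g]$.

Finally, let $\Q$ be the $\ltk$-directed closed forcing of $V[g]$ that adds a
Cohen subset to $\kappa$. Following it by any $\ltk$-closed forcing gives a
$\ltk$-closed iteration over $V[g]$ that adds a subset to $\kappa$. By the
Destruction Theorem, $\kappa$ is not even weakly compact afterwards. So it is
not strongly resurrectible in $V[g]$.
\end{proof}

This completes the proof of the Main Theorem. I close with two remarks.
First, the tree of names links the two halves of the theorem. When $\kappa$
is indestructible and a $\ltk$-directed closed $\Q$ adds $A\subseteq\kappa$,
that tree is a $\kappa$-Aronszajn tree in $V[g][G]$, and one can see the
branch that $\R$ adds to it. Namely, $A\in V[H][g]$ has a name
$S\subseteq\kappa\times\P$ in $V[H]$, and the initial segments of $S$ lie in
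$V$ by the closure of $\T$. Second, \cite{H98} contains a further refinement,
its Superdestruction Theorem IV, in which the closure required of $\Q$
depends on where $\P$ adds a subset rather than on $|\P|$. That result is not
part of the Main Theorem, and I have not reproved it here.

\begin{thebibliography}{HS98}

\bibitem[H98]{H98} J.~D. Hamkins, \emph{Small forcing makes any cardinal
superdestructible}, Journal of Symbolic Logic \textbf{63} (1998), 51--58;
arXiv:1607.00684.

\bibitem[H03]{H03} J.~D. Hamkins, \emph{Extensions with the approximation and
cover properties have no new large cardinals}, Fundamenta Mathematicae
\textbf{180} (2003), 257--277; arXiv:math/0307229.

\bibitem[HJ10]{HJ10} J.~D. Hamkins and T.~A. Johnstone, \emph{Indestructible
strong unfoldability}, Notre Dame Journal of Formal Logic \textbf{51} (2010),
291--321.

\bibitem[HS98]{HS98} J.~D. Hamkins and S.~Shelah, \emph{Superdestructibility:
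a dual to Laver's indestructibility}, Journal of Symbolic Logic \textbf{63}
(1998), 549--554; arXiv:math/9612227.

\bibitem[J24]{J24} H.~Jakob, \emph{Slender trees and the approximation
property}, arXiv:2401.13446 (2024).

\bibitem[J03]{J03} T.~Jech, \emph{Set Theory}, third millennium edition,
Springer, Berlin, 2003.

\bibitem[L78]{L78} R.~Laver, \emph{Making the supercompactness of $\kappa$
indestructible under $\kappa$-directed closed forcing}, Israel Journal of
Mathematics \textbf{29} (1978), 385--388.

\bibitem[M06]{M06} W.~J. Mitchell, \emph{On the Hamkins approximation
property}, Annals of Pure and Applied Logic \textbf{144} (2006), 126--129.

\bibitem[U14]{U14} T.~Usuba, \emph{The approximation property and the chain
condition}, RIMS K\^oky\^uroku \textbf{1895} (2014).

\end{thebibliography}

\end{document}
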